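\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The adjoint $L$-function and unitarity]
{On the adjoint $L$-function and the unitarity of generic unramified representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed unitarity criterion, the same for all root systems, for the generic
unramified representations of a split $p$-adic group with connected center. Such a
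representation, if Hermitian, is unitary if and only if the real poles of its adjoint
$L$-function to the right of $s=1$ lie below $s=2$, come from long roots, and cancel when
counted with explicit signs. Under the first two conditions alone we determine the whole
signature of the invariant form on the associated Hecke algebra module. It is given by the
character values of a single involution in the Weyl group.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G$ be a split connected reductive group with connected center over a $p$-adic field
$F$, and let $\hat G$ be its complex dual group. An irreducible unramified representation
$\pi$ of $G(F)$ is determined by its Satake parameter $t\in\hat G$, and its adjoint
$L$-function is
$$
 L(s,\pi,\Ad)=\det\big(1-q^{-s}\Ad(t)\big)^{-1}.
$$
According to a conjecture of Gross--Prasad and Rallis \cite[Conj.\ 2.6]{GP}, the behavior
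of the adjoint $L$-function at the single point $s=1$ decides whether an $L$-packet has a
generic member. For unramified representations this is a theorem \cite{Li,BM4}. Asgari and
Schmidt \cite{AS} proved it for the non-supercuspidal representations of $\GSp(4,F)$ by
tabulating their adjoint $L$-functions.

Here we show that the poles to the right of $s=1$ decide \emph{unitarity}. For $\GL(n)$ a
generic Hermitian representation is unitary exactly when there are no such poles \cite{T}.
This is false for most other groups, for example for $G_2$. To state what is true, write
$t=uq^\nu$ with $u$ compact and $\nu$ real. The positive real poles of $L(s,\pi,\Ad)$ are
the positive numbers $s=\alpha(\nu)$, where $\alpha$ runs through the roots of the
centralizer of $u$. In (\ref{ndefeq}) we attach to each of these roots a sign $\pm1$ or
$0$. If the Weyl group of the centralizer contains $-1$, the sign is
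$(-1)^{\hgt(\alpha)-1}$. Our main result, Theorem \ref{maintheorem} below, is the
following.

\emph{A generic unramified Hermitian representation $\pi$ of $G(F)$ is unitary if and only
if all real poles of $L(s,\pi,\Ad)$ with $s>1$ lie in the interval $1<s<2$, none of them
comes from a short root, and their signs add up to zero.}

The sum of the signs has a meaning also when it is not zero. If the first two conditions
hold and the sum is $n$, then there is a product $g$ of $n$ orthogonal reflections such
that the invariant form has signature ${\rm tr}\,\sigma(g)$ on the multiplicity space of
\emph{every} Weyl group type $\sigma$. This is Theorem \ref{signaturetheorem}.

The generic unramified unitary dual has been known for some time in the form of lists,
obtained one root system at a time. See \cite{BM3,Ba,LMT} for the classical groups,
\cite{Mu} for $G_2$, \cite{C1} for $F_4$, and \cite{BC} for type $E$. J.-K.~Yu observed,
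in a note described in \cite{C2}, that the regions on these lists are alcoves, and that
they are generated from the fundamental alcove by a move which crosses two walls at a time.

The closest earlier work is the recent paper \cite{C2} of Ciubotaru. He proves, without
using the lists, that Yu's recursion produces all unitary regions, and that it suffices to
test the form on the reflection representation and its symmetric square. His proofs rest
on an analysis of the root ideals to which no move applies. He also uses a formula, which
he attributes to Crisan, identifying the above sum of signs with the negative index of the
form on the reflection representation. The necessity of our third condition is therefore
known. By itself that condition is not sufficient, as the set of all non-simple positive
roots of $D_4$ shows. Since the unitary set is known, we find no new unitary
representations. What we add is a criterion that involves neither lists nor a recursion,
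the signature theorem, and a short proof that uses none of the classifications.

The proof has three steps. A positive semi-definite matrix indexed by the long roots shows
that $\alpha(\nu)\leq2$ on every unitary region (Lemma \ref{boundlemma}). The evenness of
the Coxeter number then forces the region to have a wall in common with the dominant
chamber (Lemma \ref{walllemma}). On this wall the representation is unitarily induced, and
the sum of the signs does not change when one passes to the Levi subgroup (Lemma
\ref{heightlemma}). Deforming to a wall and inducing is a standard device, used throughout
\cite{BM3} and \cite{BC}. We do not treat the non-generic unramified representations; see
Remark \ref{lastremark}.

\section{Notation and Definitions}
\subsection{Root-theoretic definitions}\label{roots}
Let $\fa$ be a Euclidean space and $\Phi\subset\fa^*$ a reduced crystallographic root
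system, which need not span $\fa^*$. Let $W=W(\Phi)$ be its Weyl group. We call a root
\emph{short} if its irreducible component contains a longer root, and \emph{long}
otherwise. A \emph{parabolic subsystem} is the intersection of $\Phi$ with a subspace of
$\fa^*$. We refer to \cite{Bo} for standard facts about root systems and alcoves. A vector
$\nu\in\fa$ is called
\begin{itemize}
 \item \emph{generic}, if $\alpha(\nu)\neq1$ for all $\alpha\in\Phi$;
 \item \emph{Hermitian}, if $-\nu\in W\nu$;
 \item \emph{small}, if $\alpha(\nu)<2$ for all $\alpha\in\Phi$, and $\alpha(\nu)<1$ for
  all short $\alpha\in\Phi$.
\end{itemize}
A generic vector may be singular. A Hermitian vector lies in the span of the coroots. A
vector that is generic or small for $\Phi$ has the same property for every parabolic
subsystem.

Let $\nu$ be Hermitian, and choose positive roots $\Phi^+$ for which $\nu$ is dominant. The
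longest element $w_0$ of $W$ then satisfies $w_0\nu=-\nu$. Consider the parabolic subsystem
$$
 \Psi=\{\alpha\in\Phi:\:w_0\alpha=-\alpha\}.
$$
Like every involution in $W$, the element $w_0$ is a product of reflections in mutually
orthogonal roots \cite{Ca}. These roots lie in $\Psi$. Hence $w_0\in W(\Psi)$, and $\nu$ is
Hermitian for $\Psi$. Let $\hgt_\Psi$ be the height with respect to $\Psi\cap\Phi^+$. We put
\begin{equation}\label{ndefeq}
 \varepsilon(\alpha)=\begin{cases}(-1)^{\hgt_\Psi(\alpha)-1}&\text{if }\alpha\in\Psi,\\
 0&\text{if }\alpha\notin\Psi,\end{cases}
 \qquad n_\Phi(\nu)=\sum_{\alpha\in I(\nu)}\varepsilon(\alpha),
\end{equation}
where $I(\nu)=\{\alpha\in\Phi:\:\alpha(\nu)>1\}$. Two choices of $\Phi^+$ are conjugate
under the stabilizer of $\nu$, so $n_\Phi(\nu)$ does not depend on the choice. It is
additive over the components of $\Phi$, and $n_\Phi(\nu)=n_\Psi(\nu)$.

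We say that $\Phi$ is of \emph{central type} if $\Psi=\Phi$. In this case every vector in
the span of the coroots is Hermitian. The system $\Psi$ is always of central type. The
irreducible systems of central type are
$$
 A_1,\quad B_n,\quad C_n,\quad D_{2k},\quad E_7,\quad E_8,\quad F_4,\quad G_2,
$$
and their Coxeter numbers are even.

Now let $\Phi$ be irreducible of rank $r=\dim\fa\geq2$, with highest root $\theta$ and
Coxeter number $h$. The \emph{alcoves} are the components of the complement of the
hyperplanes $\alpha=k$, for $\alpha\in\Phi$ and $k\in\Z$. An alcove is an open simplex
$$
 C=\{x\in\fa:\:b_0(x)>0,\ldots,b_r(x)>0\},\qquad b_i=\beta_i+k_i,
$$
with $\beta_i\in\Phi$ and $k_i\in\Z$. We call the $b_i$ its \emph{walls}. The $\beta_i$ are
$W$-conjugate to $-\theta$ and the simple roots, so the walls are the nodes of the extended
Dynkin diagram. If $b_i$ and $b_j$ are adjacent nodes, then $\beta_i+\beta_j$ is a root.
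The \emph{marks} $m_i$ of the diagram, which are $1$ and the coefficients of $\theta$,
satisfy
\begin{equation}\label{markseq}
 \sum_{i=0}^rm_ib_i=1\qquad\text{and}\qquad\sum_{i=0}^rm_i=h.
\end{equation}
An interior point of a facet of $C$ lies on only one of the hyperplanes $\alpha=k$.

\subsection{$p$-adic definitions}\label{padic}
Let $q$ be the cardinality of the residue field of $F$. Let $\hat T$ be a maximal torus of
$\hat G$, let $R$ be its set of roots, and let $\fa=X_*(\hat T)\otimes\R$. The Satake
parameter of an irreducible unramified representation $\pi$ can be written as
$t=uq^\nu$, with $u$ in the maximal compact subgroup of $\hat T$ and $\nu\in\fa$. As in
\cite{AS}, $\Ad$ denotes the action of $\hat G$ on its derived Lie algebra. Thus
\begin{equation}\label{Ldefeq}
 L(s,\pi,\Ad)=(1-q^{-s})^{-{\rm rank}(R)}
 \prod_{\alpha\in R}\big(1-\alpha(u)q^{\alpha(\nu)-s}\big)^{-1}.
\end{equation}
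Let
$$
 \Phi_u=\{\alpha\in R:\:\alpha(u)=1\}.
$$
The factor of $\alpha$ in (\ref{Ldefeq}) has a real pole if and only if $\alpha\in\Phi_u$,
and the pole is then at $s=\alpha(\nu)$. We say that this pole \emph{comes from} $\alpha$.
The words ``short'' and ``long'' and the signs $\varepsilon(\alpha)$ will always refer to
$\Phi_u$.

By \cite{Li,BM4}, $\pi$ is generic if and only if $L(s,\pi,\Ad)$ is holomorphic at $s=1$,
that is, if and only if $\nu$ is generic for $\Phi_u$. The representation $\pi$ is
Hermitian if and only if $uq^\nu$ is conjugate to $uq^{-\nu}$. Since the center of $G$ is
connected, the derived group of $\hat G$ is simply connected, and so the stabilizer of $u$
in $W(R)$ is $W(\Phi_u)$. Hence $\pi$ is Hermitian if and only if $\nu$ is Hermitian for
$\Phi_u$.

\subsection{Hecke algebra modules}\label{hecke}
The graded Hecke algebra $\HH$ of $\Phi$ is the space $\C[W]\otimes S(\fa^*_\C)$, with both
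factors as subalgebras and with the relations
\begin{equation}\label{relationeq}
 x\,s_\alpha-s_\alpha\,s_\alpha(x)=\pair{x}{\alpha^\vee}
 \qquad(x\in\fa^*,\;\alpha\text{ simple});
\end{equation}
see \cite{Lu}. It has a conjugate-linear anti-involution given by $w^*=w^{-1}$ and
\begin{equation}\label{stareq}
 x+x^*=\sum_{\alpha\in\Phi^+}\pair{x}{\alpha^\vee}\,s_\alpha\qquad(x\in\fa^*);
\end{equation}
see \cite{BM2}. A Hermitian form on an $\HH$-module is \emph{invariant} if
$(av,v')=(v,a^*v')$ for all $a\in\HH$. The principal series module
$$
 X(\nu)=X_\Phi(\nu)=\HH\otimes_{S(\fa^*_\C)}\C_\nu
$$
is free over $\C[W]$ on the vector $1\otimes1$. We recall the standard facts that we need.

\smallskip
(H1) If $\nu$ is generic, then $X(\nu)$ is irreducible and $X(w\nu)\cong X(\nu)$ for all
$w\in W$ \cite{KR}. If $\nu$ is also Hermitian, then $X(\nu)$ has a non-degenerate
invariant Hermitian form, unique up to a real scalar \cite{BM2,BM3}. We normalize it to be
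$1$ on the vector $\sum_ww\otimes1$, and call $X(\nu)$ \emph{unitary} if it is positive
definite.

\smallskip
(H2) On a connected set of generic Hermitian vectors, the class of $X(\nu)$ as a $W$-module
with a Hermitian form is constant. Indeed, invariance is a system of linear equations that
depends continuously on $\nu$ and has a one-dimensional space of solutions. So the
normalized form varies continuously, and its signature on each isotypic component cannot
change.

\smallskip
(H3) Let $\nu$ be generic for $\Phi$, and Hermitian for a parabolic subsystem $\Phi'$ with
Weyl group $W'$. Then, as a $W$-module with a Hermitian form,
$$
 X_\Phi(\nu)\cong\bigoplus_{w\in W/W'}w\,X_{\Phi'}(\nu),
$$
where the sum is orthogonal. This is unitary induction \cite[Sect.\ 1]{BM3}. (By (H1) one
may first conjugate $\Phi'$ into standard position.)

\smallskip
(H4) If $\Phi$ is reducible, then $X(\nu)$, with its form, is the tensor product of the
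modules of the components. If $\Phi=\{\pm\alpha\}$ and $v_\pm=(1\pm s_\alpha)\otimes1$,
then (\ref{relationeq}) and (\ref{stareq}) give
$$
 (v_+,v_+)=1,\qquad(v_-,v_-)=\frac{1-\alpha(\nu)}{1+\alpha(\nu)}.
$$

\smallskip
(H5) Let $\pi$ be a generic unramified Hermitian representation of $G(F)$ with Satake
parameter $uq^\nu$. By the theorems of Barbasch and Moy \cite{BM1,BM2}, $\pi$ is unitary if
and only if $X_{\Phi_u}(\nu)$ is unitary.

\smallskip
Finally, let $g\in W$ with $g^2=1$. We say that $X(\nu)$ is \emph{of type $g$} if, as a
$W$-module with a Hermitian form, it is isomorphic to the left regular representation
$\C[W]$ with the form
\begin{equation}\label{typeeq}
 (w,w')_g=\delta_{wg,w'}\qquad(w,w'\in W).
\end{equation}
This means that, for every irreducible representation $\sigma$ of $W$, the positive and
negative indices of the form on the multiplicity space of $\sigma$ are the dimensions of
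the $+1$ and $-1$ eigenspaces of $\sigma(g)$. Type $1$ is the same as unitary. In the
situation of (H3), if $X_{\Phi'}(\nu)$ is of type $g$, then so is $X_\Phi(\nu)$.

\section{Computation of signatures}
In this section we compute the form on $X(\nu)$ for all small $\nu$. We need two lemmas
about root systems.

\subsection{Walls of alcoves} \

\begin{lemma}\label{walllemma}
 Let $\Phi$ be irreducible of central type and of rank $r=\dim\fa\geq2$. Let $C$ be an
 alcove on which $0<\alpha<2$ for all $\alpha\in\Phi^+$. Assume that at least one of the
 following holds:
 \begin{enumerate}
  \item $2-\theta$ is not a wall of $C$;
  \item every short root is less than $1$ on $C$.
 \end{enumerate}
 Then some simple root is a wall of $C$.
\end{lemma}

\begin{proof}
A wall of $C$ has one of the forms $\alpha$, $1-\alpha$, $\alpha-1$ or $2-\alpha$, with
$\alpha\in\Phi^+$. In the first case $\alpha$ is simple. In the last case $\alpha=\theta$,
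since $\alpha\leq\theta\leq2$ on the closure of $C$. Suppose that the first case does not
occur. Then $b_i(0)=\pm1$ for every wall other than $2-\theta$. By (\ref{markseq}),
\begin{equation}\label{originsumeq}
 \sum_{i=0}^rm_ib_i(0)=1,
\end{equation}
while $\sum m_i=h$ is even. It follows that $2-\theta$ is a wall, and that its mark $m$ is
odd. This settles (1).

Now assume (2). Let $\mathcal B$ be the set of walls of the form $\alpha-1$, and let
$\mathcal A$ be the set of the remaining walls. We claim that no two nodes in the same set
are adjacent. If $\alpha-1$ and $\beta-1$ were adjacent, then $\alpha+\beta$ would be a
root greater than $2$ on $C$. The walls $2-\theta$ and $1-\alpha$ are not adjacent, because
$\pair{\theta}{\alpha^\vee}\geq0$. If $1-\alpha$ and $1-\beta$ were adjacent, then the root
$\alpha+\beta$, and hence also $\theta$, would be equal to $2$ on their common face. This
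face of codimension two would then lie in three facets of a simplex, which is impossible.
Thus $\mathcal A$ and $\mathcal B$ are the two color classes of the extended Dynkin
diagram.

By (2), a short node has the form $1-\alpha$. Here $\alpha$ must be the highest short root
$\theta_s$, since $\alpha\leq\theta_s\leq1$ on the closure of $C$. So the diagram has at
most one short node, and this node, if present, lies in $\mathcal A$. The class
$\mathcal A$ also contains the long node $2-\theta$, whose mark is odd.

The diagrams of central type with at most one short node are listed in Table
\ref{markstable}. In each of them only the first class has odd marks, so this class is
$\mathcal A$. Type $B_{2k}$ is excluded, because its short node lies in the second class.
In all other rows the marks of the first class add up to two more than those of the second.
The left side of (\ref{originsumeq}) is therefore $2+m$, a contradiction.
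\end{proof}

\subsection{Restriction to a wall} \

\begin{lemma}\label{heightlemma}
 Let $\Phi$ be of central type, with coroots spanning $\fa$. Let $\alpha$ be a simple root,
 and let
 $$
  \Phi^\alpha=\{\gamma\in\Phi:\:\pair{\gamma}{\alpha^\vee}=0\}.
 $$
 Then $\Phi^\alpha$ is of central type, and its coroots span the hyperplane
 $H=\ker(\alpha)$. For every dominant $\nu\in H$ we have $n_\Phi(\nu)=n_{\Phi^\alpha}(\nu)$.
\end{lemma}

\begin{proof}
The element $w_0s_\alpha$ fixes $\alpha^\vee$, and therefore lies in $W(\Phi^\alpha)$. It
acts by $-1$ on $H$. This proves the first assertion.

Let $\hgt$ and $\hgt_\alpha$ be the heights in $\Phi$ and $\Phi^\alpha$. We claim that, for
$\gamma\in\Phi^\alpha$,
\begin{equation}\label{parityeq}
 \hgt(\gamma)-\hgt_\alpha(\gamma)\text{ is odd}\quad\Longleftrightarrow\quad
 \gamma+\alpha\in\Phi.
\end{equation}
A point $x\in H$ that lies on no other root hyperplane defines the positive system
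$\{\alpha\}\cup\{\beta:\beta(x)>0\}$, in which $\alpha$ is simple. The system $\Phi^+$ is
of this form. Let $\rho_x$ and $\rho'_x$ be the half sums of the corresponding positive
coroots of $\Phi$ and $\Phi^\alpha$. The difference of the two heights of $\gamma$ for this
positive system is $d(x)=\gamma(\rho_x-\rho'_x)$.

We first show that the parity of $d(x)$ does not depend on $x$. It is enough to let $x$
cross, inside $H$, a point at which the vanishing roots form a system $\Phi_2\ni\alpha$ of
rank two. Exactly the roots in $\Phi_2\setminus\{\pm\alpha\}$ change sign. So $\rho_x$
decreases by $2\rho_2-\alpha^\vee$, where $2\rho_2$ is the sum of the positive coroots of
$\Phi_2$ before the crossing. The vector $\rho'_x$ decreases by $\delta^\vee$, where
$\delta$ is the positive root of $\Phi_2$ orthogonal to $\alpha$; we put $\delta^\vee=0$ if
there is none. Let $\beta$ be the second simple root of $\Phi_2$. The coefficients of
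$\beta^\vee$ in $2\rho_2$ and in $\delta^\vee$, and the height of $\delta$, are as follows.
$$
\renewcommand{\arraystretch}{1.25}
 \begin{array}{c|cccccc}
  \Phi_2&A_1\times A_1&A_2&B_2&B_2&G_2&G_2\\
  \alpha&&&\text{long}&\text{short}&\text{long}&\text{short}\\\hline
  2\rho_2&1&2&3&4&6&10\\
  \delta^\vee&1&0&1&2&2&2\\
  \hgt(\delta)&1&-&3&2&3&5
 \end{array}
$$
In each column the two coefficients have the same parity. Since
$\gamma(\alpha^\vee)=0$, the parity of $d(x)$ is unchanged.

Now take $x$, with $\gamma(x)>0$, close to a point of $H$ at which only the roots in the
plane of $\alpha$ and $\gamma$ vanish. These roots form a system $\Phi_2$ spanned by simple
roots of $\Phi$, and $\gamma=\delta$ is simple in $\Phi^\alpha$. Hence
$d(x)=\hgt(\delta)-1$. This is odd only in the fourth column, which is also the only column
in which $\delta+\alpha$ is a root. This proves (\ref{parityeq}).

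Since $\alpha(\nu)=0$, the set $I(\nu)$ is a union of complete $\alpha$-strings. The signs
$\varepsilon$ alternate along each string, so strings of length $2$ or $4$ contribute
nothing to $n_\Phi(\nu)$. The middle elements of the strings of length $1$ or $3$ are
exactly the roots $\gamma\in I(\nu)\cap\Phi^\alpha$. Such a string contributes
$(-1)^{\hgt(\gamma)-1}$ if its length is $1$, and $(-1)^{\hgt(\gamma)}$ if its length is
$3$. By (\ref{parityeq}) this is $(-1)^{\hgt_\alpha(\gamma)-1}$ in both cases.
\end{proof}

\subsection{The signature at a small parameter} \

\begin{theorem}\label{signaturetheorem}
 Let $\Phi$ be any root system, and let $\nu$ be generic, Hermitian and small. Then
 $n_\Phi(\nu)\geq0$, and $X(\nu)$ is of type $g$, where $g$ is the product of the
 reflections in $n_\Phi(\nu)$ mutually orthogonal roots.
\end{theorem}

\begin{proof}
We use induction on the rank, the case of rank zero being trivial. By (H1) we may take
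$\nu$ dominant. By (H3) we may replace $\Phi$ by $\Psi$, and by (H4) we may then assume
that $\Phi$ is irreducible and that its coroots span $\fa$. In rank one the assertion is
the formula in (H4): the type is $1$ if $\alpha(\nu)<1$, and $s_\alpha$ if $\alpha(\nu)>1$.

Let the rank be at least two. Adding to $\nu$ a sufficiently short strictly dominant
vector, we reach an alcove $C$ without meeting any hyperplane $\beta=1$. This alcove
satisfies the hypotheses of Lemma \ref{walllemma}, with condition (2). Let $\alpha$ be a
simple root that is a wall of $C$, and let $\nu'$ be an interior point of the corresponding
facet. Then $\nu'$ is dominant, generic and small, and $I(\nu')=I(\nu)$. The segment from
$\nu$ to $\nu'$ consists of generic vectors. By (H2) it suffices to prove the theorem for
$\nu'$.

By Lemma \ref{heightlemma}, $\nu'$ is Hermitian for $\Phi^\alpha$ and
$n_\Phi(\nu')=n_{\Phi^\alpha}(\nu')$. The theorem holds for $X_{\Phi^\alpha}(\nu')$ by
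induction, and therefore for $X_\Phi(\nu')$ by (H3).
\end{proof}

\section{Unitarity Criterion}\label{unitarity}
Theorem \ref{signaturetheorem} decides unitarity for small parameters. To prove Theorem
\ref{maintheorem} it remains to show that every generic unitary parameter is small.

Let $\Phi$ be irreducible, and let $\Phi_l$ be its set of long roots. For
$\beta,\gamma\in\Phi_l$ we put
$$
 c(\beta,\gamma)=\begin{cases}\pair{\beta}{\alpha^\vee}&\text{if }\gamma=s_\alpha\beta
 \text{ for some }\alpha\in\Phi\text{ with }\pair{\beta}{\alpha^\vee}>0,\\
 0&\text{otherwise}.\end{cases}
$$
Equivalently, $c(\beta,\gamma)=k>0$ if and only if $\beta-\gamma$ is $k$ times a root.

\begin{lemma}\label{matrixlemma}
 The symmetric matrix $\big(c(\beta,\gamma)+4\delta_{\beta,\gamma}\big)$, indexed by
 $\Phi_l$, is positive semi-definite.
\end{lemma}

\begin{proof}
For $G_2$ this is the circulant matrix with first row $(4,1,3,2,3,1)$. Its eigenvalues are
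$14,0,2,6,2,0$.

Let $\Phi$ be of any other type, and let $Q$ be the root lattice. Put
$x(\beta,\gamma)=\pair{\gamma}{\beta^\vee}$, which is symmetric on $\Phi_l$. The number
$c(\beta,\gamma)$ is $0$, $1$ or $2$, and it is $1$ if and only if $x(\beta,\gamma)=1$. We
claim that it is $2$ if and only if $\beta\neq\gamma$ and $\beta\equiv\gamma\bmod2Q$. Only
the sufficiency requires an argument. For such a pair $x(\beta,\gamma)$ is even, hence
$-2$ or $0$. In the first case $(\beta-\gamma)/2=\beta$. In the second case
$(\beta-\gamma)/2$ is a vector in $Q$ with half the squared length of a long root. The
shortest non-zero vectors of $Q$ are the roots of minimal length, so this vector is a short
root.

Choose a representative in $\Phi_l$ for each congruence class modulo $2Q$, and let
$\bar\beta$ be the representative of $\beta$. Put
$y(\beta,\gamma)=x(\bar\beta,\bar\gamma)^2$. If $\beta\equiv\gamma$, then
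$y(\beta,\gamma)=4$. Otherwise $x(\beta,\gamma)$ and $x(\bar\beta,\bar\gamma)$ lie in
$\{0,\pm1\}$ and have the same parity, so that $y(\beta,\gamma)=x(\beta,\gamma)^2$.
Comparing entries, we find
$$
 c(\beta,\gamma)+4\delta_{\beta,\gamma}
 =\tfrac12x(\beta,\gamma)+\tfrac12y(\beta,\gamma)
 +(\delta_{\beta,\gamma}+\delta_{\beta,-\gamma}).
$$
Up to positive factors, $x$ is the Gram matrix of the vectors $\beta$, and $y$ is the Gram
matrix of the vectors $\bar\beta\otimes\bar\beta$. The last term is a direct sum of
$2\times2$ blocks with all entries $1$. So all three terms are positive semi-definite.
\end{proof}

\begin{lemma}\label{boundlemma}
 Let $\Phi$ be irreducible with highest root $\theta$, and let $\nu$ be generic and
 Hermitian. If $X(\nu)$ is unitary, then $\theta(\nu)\leq2$.
\end{lemma}

\begin{proof}
By (H1), the module $X(s_\theta\nu)$ is unitary as well. The stabilizer $W_\theta$ of
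$\theta$ is generated by simple reflections, and these commute with $\theta$ in $\HH$ by
(\ref{relationeq}). Hence the non-zero $W_\theta$-invariant vector
$$
 v=\sum_{w\in W_\theta}w\otimes1\;\in X(s_\theta\nu)
$$
satisfies $\theta v=-\theta(\nu)v$. For $\beta=w\theta\in\Phi_l$ put $v_\beta=wv$. By
(\ref{stareq}), and since $\theta$ is dominant,
$$
 -2\theta(\nu)\,(v,v)=\sum_{\alpha\in\Phi^+}\pair{\theta}{\alpha^\vee}\,(s_\alpha v,v)
 =\sum_{\gamma\in\Phi_l}c(\theta,\gamma)\,(v_\gamma,v_\theta).
$$
The form and the function $c$ are $W$-invariant, so the right side is unchanged if $\theta$
is replaced by any $\beta\in\Phi_l$. Summing over $\beta$ gives
$$
 |\Phi_l|\,\big(4-2\theta(\nu)\big)\,(v,v)
 =\sum_{\beta,\gamma\in\Phi_l}\big(c(\beta,\gamma)+4\delta_{\beta,\gamma}\big)
 (v_\gamma,v_\beta).
$$
The right side is non-negative by Lemma \ref{matrixlemma}.
\end{proof}

\begin{lemma}\label{necessitylemma}
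 Let $\Phi$ be any root system, and let $\nu$ be generic and Hermitian. If $X(\nu)$ is
 unitary, then $\nu$ is small and $n_\Phi(\nu)=0$.
\end{lemma}

\begin{proof}
We again take $\nu$ dominant and use induction on the rank. The highest root of each
component of $\Phi$ lies in $\Psi$, and each component with short roots is a component of
$\Psi$. So $\nu$ is small for $\Phi$ as soon as it is small for $\Psi$. By (H3) and (H4) we
may therefore assume that $\Phi$ is irreducible of central type and that its coroots span
$\fa$. Rank one is covered by (H4), so let the rank be at least two.

Let $D$ be the set of dominant generic $\mu$ with $I(\mu)=I(\nu)$. It is convex, with
non-empty interior $C$. By (H2) the module $X(\mu)$ is unitary for all $\mu\in D$. By Lemma
\ref{boundlemma} we have $\theta\leq2$ on $D$. As $D$ is open in the closed dominant
chamber, in fact $\theta<2$ on $D$. Consequently $C$ is an alcove on which all positive
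roots lie between $0$ and $2$. Moreover $2-\theta$ is not a wall of $C$, because an
interior point of the corresponding facet would belong to $D$.

By Lemma \ref{walllemma} some simple root $\alpha$ is a wall of $C$. An interior point
$\mu$ of this facet lies in $D$. By Lemma \ref{heightlemma} and (H3), the module
$X_{\Phi^\alpha}(\mu)$ is unitary, and by (H4) so are its tensor factors. The induction
hypothesis gives:
\begin{equation}\label{inductioneq}
 \mu\text{ is small for }\Phi^\alpha,\text{ and }n_{\Phi'}(\mu)=0
 \text{ for each component }\Phi'\text{ of }\Phi^\alpha.
\end{equation}
Here $n_{\Phi'}(\mu)$ refers to the projection of $\mu$ to the span of the coroots of
$\Phi'$. Lemma \ref{heightlemma} now shows that $n_\Phi(\nu)=n_\Phi(\mu)=0$.

We already know that $\theta(\nu)<2$. Since $I(\nu)=I(\mu)$, it only remains to show that
$\beta(\mu)<1$ for all short roots $\beta$. In a component $\Phi'$ of type $A_1$ or $C_m$
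every long root has odd height. So (\ref{inductioneq}) implies that
\begin{equation}\label{typeCeq}
 \gamma(\mu)<1\quad\text{for all }\gamma\text{ in a component of }\Phi^\alpha
 \text{ of type }A_1\text{ or }C_m.
\end{equation}
We go through the four types with short roots, using the coordinates of \cite{Bo}.

\smallskip
\underline{Case $B_n$:} We have to show that $\mu_1<1$. If $\alpha=e_1-e_2$, then
$2\mu_1=\theta(\mu)<2$. Otherwise $e_1\in\Phi^\alpha$. It is either short in its component,
or spans a component of type $A_1$. So $\mu_1<1$ by (\ref{inductioneq}) or (\ref{typeCeq}).

\smallskip
\underline{Case $C_n$, $n\geq3$:} The system $\Phi^\alpha$ is of type $C_{n-1}$ if
$\alpha=2e_n$. It is of type $A_1\times C_{n-2}$ if $\alpha=e_i-e_{i+1}$, the first factor
being spanned by $e_i+e_{i+1}$. In both cases (\ref{typeCeq}) and $\alpha(\mu)=0$ give
$\mu_j<1/2$ for all $j$. So all roots are less than $1$ at $\mu$.

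\smallskip
\underline{Case $F_4$:} The short roots are $\pm e_i$ and
$\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$. We may conjugate $\alpha$ and $\mu$ by $W$.

If $\alpha$ is long, take $\alpha=e_3-e_4$ and $\mu=(a,b,c,c)$. Then $\Phi^\alpha$ is of
type $C_3$ and contains $e_1\pm e_2$ and $e_3+e_4$. By (\ref{typeCeq}), $|a|+|b|<1$ and
$|c|<1/2$. This gives the assertion.

If $\alpha$ is short, take $\alpha=e_4$ and $\mu=(a,b,c,0)$ with $a\geq b\geq c\geq0$. Then
$\Phi^\alpha$ is of type $B_3$, and $a<1$ by (\ref{inductioneq}). The roots of
$\Phi^\alpha$ that exceed $1$ at $\mu$ form an initial segment of the chain $e_1+e_2$,
$e_1+e_3$, $e_2+e_3$. The heights along this chain are $5,4,3$, so (\ref{inductioneq})
excludes the whole chain. Thus $b+c<1$ and $\frac12(a+b+c)<1$, as required.

\smallskip
\underline{Case $G_2$:} Here $\Phi^\alpha=\{\pm\delta\}$ and
$\mu=\frac12\delta(\mu)\delta^\vee$, with $|\delta(\mu)|<1$ by (\ref{typeCeq}). A short
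root $\beta$ satisfies $|\pair{\beta}{\delta^\vee}|\leq2$, so $\beta(\mu)<1$.
\end{proof}

\begin{theorem}\label{maintheorem}
 Let $G$ be a split connected reductive group over $F$ with connected center. Let $\pi$ be
 a generic unramified Hermitian representation of $G(F)$ with Satake parameter $uq^\nu$.
 Then $\pi$ is unitary if and only if the following three conditions hold.
 \begin{enumerate}
  \item[(a)] $L(s,\pi,\Ad)$ has no real pole with $s\geq2$.
  \item[(b)] No real pole with $s>1$ comes from a short root of $\Phi_u$.
  \item[(c)] The signs of the real poles with $s>1$ cancel, that is,
  $$
   \sum_{\substack{\alpha\in\Phi_u\\ \alpha(\nu)>1}}\varepsilon(\alpha)=0.
  $$
 \end{enumerate}
\end{theorem}

\begin{proof}
By Section \ref{padic}, $\nu$ is generic and Hermitian for $\Phi_u$. Conditions (a) and (b)
together say that $\nu$ is small for $\Phi_u$, and (c) says that $n_{\Phi_u}(\nu)=0$. If
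they hold, then $X_{\Phi_u}(\nu)$ is of type $1$ by Theorem \ref{signaturetheorem}, and
$\pi$ is unitary by (H5). Conversely, if $\pi$ is unitary, then so is $X_{\Phi_u}(\nu)$ by
(H5), and the three conditions follow from Lemma \ref{necessitylemma}.
\end{proof}

\begin{rem}
The criterion is easily made explicit. In type $B_n$, for example, (b) says that
$\nu_1<1$. Then $I(\nu)$ has the form
$$
 I_\lambda=\{e_i+e_j:\:i<j\leq i+\lambda_i\}
$$
for a partition $\lambda$ into distinct parts, and $n_\Phi(\nu)$ is the number of odd parts
of $\lambda$. Table \ref{unitarytable} gives the outcome for all types except $E_7$ and
$E_8$, where the known lists have $8$ and $16$ regions \cite{BC}. For $\GSp(4)$ only the
empty set occurs. So a generic unramified Hermitian representation of $\GSp(4,F)$ is
unitary if and only if the $L$-function of case I in \cite{AS} has no pole on the half-line
$s\geq1$.
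\end{rem}

\begin{rem}
Let $\Phi$ be of central type. For dominant $\nu$ the set $I(\nu)$ is an upper ideal in
$\Phi^+$. It is called abelian if no sum of two of its elements is a root. By a theorem of
Peterson (see \cite{Ko}), the abelian ideals are exactly the sets $I(\nu)$ with $\nu$ in a
dominant alcove on which $\theta<2$. Together with (H2), our results therefore show that
$X(\nu)$ is unitary if and only if $I(\nu)$ is an abelian ideal of long roots with equally
many roots of odd and of even height. By \cite[Thm.\ A]{C2} this describes the ideals
produced by Yu's recursion. By \cite[Cor.\ C]{C2} the same description holds for the
generic spherical representations of split real groups with real parameter.
\end{rem}

\begin{rem}\label{lastremark}
Genericity enters Lemma \ref{boundlemma} through the isomorphism
$X(\nu)\cong X(s_\theta\nu)$, and it cannot be dropped. The trivial representation is
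unitary and has $\theta(\nu)=h-1$. We do not know a criterion of the same kind for the
unramified representations whose adjoint $L$-function has a pole at $s=1$.
\end{rem}

\begin{table}[ht]
\centering
\caption{Marks of the two color classes of the extended Dynkin diagrams of central type
with at most one short node. The short node is underlined, and exponents denote
repetition.}
\label{markstable}
\vspace{-2ex}
$$
\renewcommand{\arraystretch}{1.4}
 \begin{array}{|c|c|c|c|}
  \hline\Phi&h&\mbox{first class}&\mbox{second class}\\\hline\hline
  B_{2k}\;(k\geq1)&4k&1,\,1,\,2^{k-1}&2^{k-1},\,\underline{2}\\\hline
  B_{2k+1}\;(k\geq1)&4k+2&1,\,1,\,2^{k-1},\,\underline{2}&2^k\\\hline
  D_{2k}\;(k\geq2)&4k-2&1,\,1,\,1,\,1,\,2^{k-2}&2^{k-1}\\\hline
  E_7&18&1,\,1,\,2,\,3,\,3&2,\,2,\,4\\\hline
  E_8&30&1,\,3,\,3,\,4,\,5&2,\,2,\,4,\,6\\\hline
  G_2&6&1,\,\underline{3}&2\\\hline
 \end{array}
$$
\end{table}

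\begin{table}[ht]
\centering
\caption{The sets $I(\nu)\cap\Psi$ for unitary $X(\nu)$. Here $\lambda$ is a partition,
possibly empty, into distinct even parts.}
\label{unitarytable}
\vspace{-2ex}
$$
\renewcommand{\arraystretch}{1.4}
 \begin{array}{|c|c|c|c|}
  \hline\Phi&\Psi&I(\nu)\cap\Psi&\mbox{number}\\\hline\hline
  A_n&A_1^{\lceil n/2\rceil}&\emptyset&1\\\hline
  B_n&B_n&I_\lambda,\quad\lambda_1\leq n-1&2^{\lfloor(n-1)/2\rfloor}\\\hline
  C_n&C_n&\emptyset&1\\\hline
  D_n&D_{2\lfloor n/2\rfloor}&I_\lambda,\quad\lambda_1\leq n-2
   &2^{\lfloor(n-2)/2\rfloor}\\\hline
  E_6,\;F_4,\;G_2&D_4,\;F_4,\;G_2&\emptyset,\mbox{ or the two highest roots of }\Psi
   &2\\\hline
 \end{array}
$$
\end{table}

\end{document}
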